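\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Mean curvature flow in polyhedral domains]{Existence and convergence of the mean curvature flow with free boundary in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
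We prove short time existence and uniqueness for the mean curvature flow with free boundary, or with prescribed contact angles, in domains that are locally diffeomorphic to convex polyhedra. The dimension and the combinatorial type of the corners are arbitrary. In the free boundary case, graphs over a convex polytope become flat, and convex hypersurfaces in a cone with non-obtuse dihedral angles shrink to round points. In every obtuse wedge, by contrast, convexity can be lost instantly. The proofs rest on a maximal regularity theorem for conormal problems on polyhedral manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a domain in a Riemannian manifold of dimension $n+1\ge3$. Hypersurfaces $\Sigma_t\subset P$ with boundary on $\partial P$ move by mean curvature with prescribed contact angle if
\begin{align}
\partial_tX\cdot\nu&=-H&&\text{on }\Sigma_t,\label{e1}\\
\nu\cdot N&=W\cdot N&&\text{on }\Sigma_t\cap\partial P.\label{e2}
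\end{align}
Here $\nu$ is the unit normal of $\Sigma_t$, $H=\dv\nu$, $N$ is the outer normal of $P$, and the contact angle is encoded in a given smooth vector field $W$. The flow models an interface in a container. The case $W=0$ is the free boundary problem.

For smooth $\partial P$ the theory is well developed. Huisken \cite{H89} and Altschuler, Wu \cite{AW} treated graphs. Stahl \cite{St1}, \cite{St2} proved short time existence for the free boundary problem and extended Huisken's theorem on convex hypersurfaces \cite{H84} to umbilic $\partial P$. For weak solutions see Giga, Sato \cite{GS}, Edelen \cite{E} and Edelen, Haslhofer, Ivaki, Zhu \cite{EHIZ}. In domains with corners the work has centered on the stationary problem. Simon \cite{Si}, Lieberman \cite{Lb} and Concus, Finn \cite{CF} studied capillary surfaces in wedges. Edelen, Li \cite{EL} proved an Allard theorem in locally polyhedral domains, and Mazurowski, Wang \cite{MW} developed a min-max theory for wedges. Such surfaces are a main tool in the polyhedral comparison theory for scalar curvature of Gromov \cite{Gr} and Li \cite{Li}.

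If $P$ is a Euclidean polyhedron whose dihedral angles are submultiples of $\pi$, the free boundary flow can be obtained by reflection. For general angles we know of no existence theorem for classical solutions of \eqref{e1}, \eqref{e2}. We prove one here for smooth locally polyhedral domains, and we extend both theorems of Huisken to Euclidean polyhedra.

By a \emph{cone} we always mean a set $K=\{x: x\cdot N_i\le0\text{ for all }i\}$ with nonempty interior in a Euclidean space, where the finitely many $N_i$ are the outer unit normals of its facets. We write $K=K_0\times L$, where the \emph{spine} $L$ is the orthogonal complement of the $N_i$, and let $k=\dim K_0$. For $k\ge2$ let $\mu$ be the first positive Neumann eigenvalue of $K_0\cap\Sp^{k-1}$, and let $\gamma(K)$ be the positive root of $\gamma(\gamma+k-2)=\mu$. For $k\le1$ put $\gamma(K)=2$. With $T_xK$ the tangent cone at $x$, we set
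\[
\alpha(K)=\min\big\{1,\ \min_{x\in K}\gamma(T_xK)-1\big\}.
\]
For a wedge of angle $\theta<\pi$ this is $\min\{1,\pi/\theta-1\}$.

A closed set $P$ is \emph{locally polyhedral} if around each of its points a smooth chart identifies it with a neighborhood of the origin in a cone. Let $L_x$ be the spine of $T_xP$. We call $\Sigma$ \emph{admissible} if it is the compact intersection of $P$ with an embedded two-sided $C^1$ hypersurface and if, at each $x\in\Sigma$,
\begin{equation}\label{adm}
\nu-W\in L_x\quad\text{and}\quad \nu\notin L_x^\perp.
\end{equation}
The first condition is \eqref{e2}. The second says that $\Sigma$ is transversal to all faces of $P$, and it follows from the first if $W=0$. In a wedge in $\R^3$, a unit vector with \eqref{adm} exists exactly when the contact angles satisfy the strict Concus--Finn inequalities. The tangent cones $T_x\Sigma$ are cones in the above sense, and we let $\alpha(\Sigma)=\inf_x\alpha(T_x\Sigma)$.

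A \emph{solution of class $C^{1+\alpha}$} is a continuous family of admissible hypersurfaces with two properties. Locally in space and time it is the graph, over a cone, of a function in the parabolic H\"older class $C^{1+\alpha}$. In the interior of $P$ it is smooth for $t>0$ and satisfies \eqref{e1}.

\begin{theorem}\label{t1}
Let $P$ be locally polyhedral and $\Sigma_0$ admissible. Then $\alpha(\Sigma_0)>0$. If $0<\alpha<\alpha(\Sigma_0)$ and $\Sigma_0$ is of class $C^{1,\alpha}$, then \eqref{e1}, \eqref{e2} has a solution of class $C^{1+\alpha}$ on some interval $[0,T]$ with initial value $\Sigma_0$. It is unique among the solutions of class $C^{1+\alpha'}$, for every $\alpha'>0$.
\end{theorem}

The theorem includes contact angles that are constant on each facet of a Euclidean polyhedron. Indeed, if $\Sigma_0$ attains them, then $W$ is obtained near $\Sigma_0$ by patching together constant fields $\nu(x_j)$.

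The difficulty is that the curvature is in general unbounded at the edges, while the nonlinear boundary condition calls for a continuous normal. We work in spaces where the gradient is H\"older continuous up to the boundary and the second derivatives may grow like a power of the distance to it. This is in the spirit of the intermediate Schauder theory of Gilbarg and H\"ormander \cite{GH}.

The remaining results concern $W=0$ and $P\subset\R^{n+1}$. The first one holds for all dihedral angles and has no smallness assumption.

\begin{theorem}\label{t2}
Let $P=D\times\R$, where $D\subset\R^n$ is a compact convex polytope. Let $\Sigma_0$ be an admissible $C^{1,\alpha}$ graph over $D$, $0<\alpha<\alpha(\Sigma_0)$. Then the solution exists for all $t\ge0$, remains a graph, and converges in $C^1$ to a slice $D\times\{c\}$.
\end{theorem}

A cone is \emph{non-obtuse} if $N_i\cdot N_j\le0$ for $i\ne j$. By a theorem of Coxeter \cite{Co}, this means that all its dihedral angles are at most $\pi/2$. A \emph{convex cap} in a cone $P\ne\R^{n+1}$ is an admissible $C^3$ hypersurface with positive principal curvatures that meets every facet and is the relative boundary in $P$ of a compact convex subset.

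\begin{theorem}\label{t3}
Let $\Sigma_0$ be a convex cap in a non-obtuse cone $P$. Then the solution remains strictly convex and shrinks in finite time $T$ to a point $p$ of the spine. As $t\to T$, the ratios of the principal curvatures tend to $1$ uniformly, and
\[
\frac{\Sigma_t-p}{\sqrt{2n(T-t)}}\longrightarrow P\cap\Sp^n\quad\text{in }C^{1,\alpha}\text{ for all }\alpha<1 .
\]
\end{theorem}

For wedges, neither the bound on the exponent in Theorem \ref{t1} nor the bound on the angles in Theorem \ref{t3} can be raised.

\begin{theorem}\label{t4}
In every wedge of angle $\theta\in(\pi/2,\pi)$ there is a smooth convex cap such that, for all small $t>0$, $\Sigma_t$ is not of class $C^{1,\alpha}$ for any $\alpha>\pi/\theta-1$, and its least principal curvature is unbounded below.
\end{theorem}

We do not consider re-entrant edges, or the continuation of a flow past a change in the set of faces that it meets.

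Section 2 collects facts on weak subsolutions. Sections 3 and 4 contain the linear theory, first on cones and then on polyhedral manifolds. Theorem \ref{t1} is proved in Section 5. In Section 6 we derive local estimates for graphs and Theorem \ref{t2}. Theorems \ref{t3} and \ref{t4} follow in Section 7.

\section{Preliminary Results on Conormal Problems}

Let $K\subset\R^n$ be a cone. We write $S$ for the union of its faces of codimension at least two, $d$ for the distance to $\partial K$, and $r$ for the distance to the spine. For $z=(x,t)\in K\times\R$ let
\[
Q_R=Q_R(z)=(K\cap B_R(x))\times(t-R^2,t].
\]
The convex set $K\cap B_R(x)$ contains a ball of radius $c(K)R$, so it is uniformly bi-Lipschitz equivalent to $B_R$. We denote by $\|\cdot\|_{p,Q}$ the $L^p$ norm for the \emph{normalized} measure on $Q$. The H\"older seminorm $[\,\cdot\,]_{\alpha,Q}$ refers to the distance $|x-y|+|t-s|^{1/2}$, and
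\[
[u]_{1+\alpha,Q}=[Du]_{\alpha,Q}+\sup_Q\frac{|u(x,t)-u(x,s)|}{|t-s|^{(1+\alpha)/2}}.
\]
We use the interior $L^p$ and Schauder estimates of \cite[Chapter IV]{LSU}, also up to the initial time.

Let $a$ be uniformly elliptic, and let $a$ and $\beta$ be bounded and measurable. When we say that
\begin{equation}\label{weak}
w_t-\dv(aDw+\beta w)\le g
\end{equation}
holds \emph{weakly}, the test functions need not vanish on $\partial K$. The same convention applies to equations, so weak solutions satisfy a conormal condition.

\begin{theorem}[{Moser, Trudinger; see \cite{Tr}}]\label{moser}
Let $w\ge0$ and $g=cw$ with $c$ bounded.
\begin{itemize}
\item[(a)] If $w$ is a weak subsolution in $Q_1$, then $\sup_{Q_{1/2}}w\le C\|w\|_{2,Q_1}$.
\item[(b)] If $w$ is a weak supersolution on $M\times(0,3)$, where $M$ is a compact connected Lipschitz domain in a manifold, then $\int_{1/2}^1\int_Mw\le C\operatorname{ess\,inf}_{M\times(2,3)}w$.
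\end{itemize}
The constants depend only on the domain and the bounds for the coefficients.
\end{theorem}

These boundary versions follow from the interior ones by bi-Lipschitz flattening, reflection and covering.

Since $S$ has codimension two, logarithmic cut-off functions provide Lipschitz functions $0\le\chi_l\le1$ that vanish near $S$, with $\chi_l\to1$ off $S$ and $D\chi_l\to0$ in $L^2_{loc}$.

\begin{lemma}\label{rem2}
Let $w$ be bounded. Suppose that off $S$ it is locally Lipschitz and satisfies \eqref{weak} weakly, with $g\le C(1+|Dw|)$. Then $Dw\in L^2_{loc}$, and \eqref{weak} holds weakly across $S$.
\end{lemma}
\begin{proof}
Test with $(w+\sup|w|)\zeta^2\chi_l^2$, where $\zeta$ is a cut-off function. This bounds $\iint|Dw|^2\zeta^2\chi_l^2$ uniformly in $l$. Now test with $\varphi\chi_l$, $\varphi\ge0$. The terms containing $D\chi_l$ tend to zero, and Fatou's lemma applies to the term containing $g$.
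\end{proof}

\begin{lemma}\label{rem3}
Let $k\ge3$. Let $w\ge0$ be a weak subsolution of the heat equation in $Q_1\cap\{r>0\}$ with $w=O(r^{-\sigma})$, $\sigma<1$. Then $\sup_{Q_{1/2}}w\le C\|w\|_{2,Q_1}<\infty$.
\end{lemma}
\begin{proof}
Off the spine $1/r$ is a weak supersolution. Hence $(w-\eps/r)_+$, which vanishes near the spine, is a weak subsolution in $Q_1$. Apply Theorem \ref{moser}(a) and let $\eps\to0$.
\end{proof}

\section{The Heat Equation on Convex Polyhedral Cones}

\subsection{The homogeneous equation}
For smooth convex links the inequality $\gamma\ge1$ is due to Escobar \cite{Es}. Elliptic counterparts of (i) and (ii) below, and an induction over the strata, underlie \cite{EL}.

\begin{proposition}\label{hom}
Let $v$ be a weak solution of $v_t=\Delta v$ in $Q_R(z)$. The following holds, with constants independent of $z$ and $R$.
\begin{itemize}
\item[(i)] $\gamma(K)>1$.
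\item[(ii)] If $0<\alpha<\alpha(K)$, then $\sup_{Q_{R/2}}|Dv|+R^\alpha[Dv]_{\alpha,Q_{R/2}}\le CR^{-1}\|v\|_{2,Q_R}$.
\item[(iii)] If $K$ is non-obtuse, then $\sup_{Q_{R/2}}|D^2v|\le CR^{-2}\|v\|_{2,Q_R}$ and $\alpha(K)=1$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $k$. For $k\le1$ everything follows by reflection. Let $k\ge2$. By compactness of the link there is a small $c>0$ with the following property: in the ball $B_{cr}(x)$, $r=r(x)$, the cone $K$ agrees with one of its tangent cones that has smaller $k$. So (ii) and (iii) are available in $Q_{cr}(z)$.

By reflection in the facets, $v$ is smooth off $S$, and $|Dv|$ and $|D^2v|$ are weak subsolutions there. By Lemma \ref{rem2}, $|Dv|$ is a weak subsolution off the spine. In the non-obtuse case so is $|D^2v|$.

(i) For $k=2$ we have $\gamma=\pi/\theta>1$. For $k\ge3$ take $v=r^\gamma\phi$ with $\phi$ an eigenfunction for $\mu$. Then $|Dv|\le Cr^{\gamma-1}$, so $Dv$ is bounded near the spine by Lemma \ref{rem3}. Thus $\gamma\ge1$. Suppose $\gamma=1$. By Lemma \ref{rem2} we may test $\Delta|Dv|^2\ge2|D^2v|^2$ on $K_0\setminus\{0\}$ with a function of $r$. As $|Dv|$ is independent of $r$, we get $D^2v=0$. The constant vector $Dv$ is orthogonal to $L$ and to all $N_i$. Hence $v=0$, a contradiction.

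(ii) By scaling and covering it suffices to estimate $v$ on $Q_{1/8}$ when $z=0$ and $\|v\|_{2,Q_1}=1$. Write $x=(x',y)\in K_0\times L$. The derivatives of $v$ in $y$ and $t$ are again weak solutions. By the energy estimates and Theorem \ref{moser}(a), each is bounded in $Q_{3/4}$. For fixed $(y,t)$ we therefore have a Neumann problem $\Delta_{x'}v=O(1)$ on $K_0\cap B_{1/2}$.

Let $\bar v(r)$ be the mean of $v$ over the link, and let $m(r)$ be the $L^2$ norm of $v-\bar v$ on the link. Expansion in eigenfunctions gives $\bar v'=O(r)$ and, in the sense of distributions,
\[
m''+\frac{k-1}{r}m'-\frac{\mu}{r^2}m\ge-C .
\]
Since $1+\alpha<\min\{\gamma,2\}$, we may compare the bounded function $m$ with $C'r^{1+\alpha}+\eps r^{2-k-\gamma}$. Letting $\eps\to0$ and using local boundedness on annuli, we obtain
\begin{equation}\label{exp}
|v(x',y,t)-v(0,y,t)|\le Cr^{1+\alpha}.
\end{equation}
For $z=(x',y,t)\in Q_{1/4}$ let $\ell_z$ be the first order Taylor polynomial of $v(0,\cdot,t)$ at $y$. Then $v-\ell_z$ is a weak solution of size $Cr^{1+\alpha}$ in $Q_{cr}(z)$. By induction,
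\[
|Dv(z)-D\ell_z|\le Cr^\alpha,\qquad [Dv]_{\alpha,Q_{cr/2}(z)}\le C .
\]
Let $z'$ be a point not later than $z$, at distance $\rho$ from it. If $\rho<cr/2$, the second bound controls $Dv(z)-Dv(z')$. Otherwise both points lie within $C\rho$ of the spine, and we use the first bound together with $|D\ell_z-D\ell_{z'}|\le C\rho$.

(iii) If $k=2$ and $\theta=\pi/2$, reflect twice. If $k=2$ and $\theta<\pi/2$, then $\gamma>2$, so that \eqref{exp} holds with $\alpha=1$, and induction applied to $v-\ell_z$ gives the bound. If $k\ge3$, the same step with any $\alpha\in(0,\alpha(K))$ gives $|D^2v|\le Cr^{\alpha-1}$, and Lemma \ref{rem3} applies. Finally, the bound for $v=r^\gamma\phi$ forces $\gamma\ge2$, and the tangent cones of $K$ are non-obtuse as well.
\end{proof}

Define the excess $E_u(z,R)=\inf_{\xi\in\R^n}\|Du-\xi\|_{2,Q_R(z)}$.

\begin{corollary}\label{exc}
For $v$ as above and $0<\alpha<\alpha(K)$ we have $[Dv]_{\alpha,Q_{R/4}}\le CR^{-\alpha}E_v(z,R)$.
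\end{corollary}
\begin{proof}
Let $R=1$, and let $\xi$ realize $E=E_v(z,1)$. If the $i$-th facet meets $B_{1/2}(x)$, then $K\cap B_1(x)$ contains a half-ball of fixed radius based on that facet. Odd reflection gives $|Dv\cdot N_i|\le C|x\cdot N_i|\,(|\xi\cdot N_i|+E)$ in a smaller half-cylinder. Averaging over the part where $C|x\cdot N_i|\le1/2$, we find $|\xi\cdot N_i|\le CE$.

So there is a vector $\xi'$, orthogonal to all these $N_i$, with $|\xi-\xi'|\le CE$. Then $v-\xi'\cdot x$ is a weak solution in $Q_{1/2}$. By the parabolic Poincar\'e inequality it is within $CE$ of a constant in $L^2$. Now apply (ii).
\end{proof}

\subsection{The inhomogeneous equation}
Fix $\alpha\in(0,1)$ and $p=(n+2)/(1-\alpha)$. On $K\times(0,T]$ let $\delta=\min\{d,\sqrt t\}$ and
\[
\|f\|_{\bF}=\sup_z\ \delta(z)^{1-\alpha}\|f\|_{p,Q_{\delta(z)/2}(z)}.
\]
This is finite if $|f|\le C\delta^{\alpha-1}$. We extend $f$ by zero to $t\le0$. For $w$ on $Q_R$ put $I(w)=\sup_t\int w^2+\iint|Dw|^2$.

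\begin{lemma}\label{dual}
For all cylinders in $\{t\le T\}$ we have $\iint_{Q_R}|fw|\le C\|f\|_\bF R^{\alpha+(n+2)/2}I(w)^{1/2}$.
\end{lemma}
\begin{proof}
Let $\|f\|_\bF=1$. If $R\le\delta(z)/2$, then $\|f\|_{2,Q_R}\le CR^{\alpha-1}$ by the choice of $p$, and the claim follows. Otherwise a Whitney covering gives $\iint_{Q_R}\delta^{1-\alpha}f^2\le CR^{n+1+\alpha}$, because $\delta^{\alpha-1}$ is integrable. On $K\cap B_R$ we have Hardy's inequality
\[
\int d^{\alpha-1}w^2\le CR^\alpha\int\big(|w||Dw|+R^{-1}w^2\big).
\]
The integral of $t^{(\alpha-1)/2}$ over an interval of length $R^2$ in $(0,\infty)$ is at most $CR^{1+\alpha}$. Hence $\iint_{t>0}\delta^{\alpha-1}w^2\le CR^{1+\alpha}I(w)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proposition}\label{inh}
Let $\alpha<\alpha(K)$, and let $u_t-\dv(Du+G)=f$ weakly in $Q_R(z)$. Then
\[
[u]_{1+\alpha,Q_{R/2}}\le C\big(R^{-\alpha}E_u(z,R)+\|f\|_\bF+[G]_{\alpha,Q_R}\big).
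\]
\end{proposition}
\begin{proof}
We use Campanato's method \cite{Ca}. Normalize the bracket to $1$. In a cylinder $Q_\rho(z')\subset Q_R$ let $w$ solve the equation with data $f$ and $G-G(z')$, with zero initial value and the conormal condition on the whole lateral boundary. By Lemma \ref{dual} and the energy estimate,
\begin{equation}\label{cmp}
\rho^{-1}\|w\|_{2,Q_\rho}+\|Dw\|_{2,Q_\rho}\le C\rho^\alpha(\|f\|_\bF+[G]_\alpha).
\end{equation}
The function $u-w+G(z')\cdot x$ is a weak solution of the heat equation. Corollary \ref{exc}, with an exponent $\alpha'\in(\alpha,\alpha(K))$, gives
\[
E_u(z',\tau\rho)\le C\tau^{\alpha'}E_u(z',\rho)+C_\tau\rho^\alpha,\qquad 0<\tau\le1/4.
\]
Iteration with a small $\tau$ yields $E_u(z',\rho)\le C\rho^\alpha$, and so $[Du]_{\alpha,Q_{3R/4}}\le C$.

For the regularity in time let $\rho^2=t-s$. Test the equation with a bump function $\varphi$ of integral one, supported in an interior ball of radius $c\rho$ in $K\cap B_\rho(x)$. We may subtract a constant from $Du+G$, and Lemma \ref{dual} with $w=1$ controls $f$. Thus $|\int\varphi\,(u(t)-u(s))|\le C\rho^{1+\alpha}$. The oscillation of $u(t)-u(s)$ on $K\cap B_\rho(x)$ is at most $C\rho^{1+\alpha}$, too.
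\end{proof}

\section{Maximal Regularity on Polyhedral Manifolds}

Let $M$ be a cone or a compact locally polyhedral manifold of dimension $n$ with a smooth positive density, and let $T\le1$. Using a finite atlas, we define $\bF$ on $M\times(0,T]$ as above, and spaces $\bG$ and $\bE$ by the norms
\begin{align*}
\|G\|_\bG&=\|G\|_\infty+[G]_\alpha+\|DG\|_\bF,\\
\|u\|_\bE&=\|u\|_\infty+[u]_{1+\alpha}+\|Du\|_\bG+\|u_t\|_\bF .
\end{align*}
The index $0$ marks the elements that vanish at $t=0$. Bounded functions are multipliers of $\bF$, and $\bG$ is stable under composition with smooth functions. Directly from the definitions, with $C$ independent of $T$,
\begin{gather}
\|G_1G_2\|_\bG\le C(\|G_1\|_\infty\|G_2\|_\bG+\|G_1\|_\bG\|G_2\|_\infty),\label{prod}\\
\|u\|_\bG+\|Du\|_\infty\le CT^{\alpha/2}\|u\|_\bE\quad\text{for }u\in\bE_0.\label{small}
\end{gather}
A pair $(f,G)\in\bF\times\bG_0$, with $G$ a vector field, defines the functional $\varphi\mapsto\iint f\varphi-G\cdot D\varphi$ on test functions that need not vanish on $\partial M$. Let $\bD$ be the Banach space of these functionals with the quotient norm.

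Let $a\in\bG$ be symmetric and positive definite, and let $b$ be continuous and positive. We regard $\cL u=bu_t-\dv(aDu)$ as the map $\bE_0\to\bD$ given by $u\mapsto(bu_t,-aDu)$. Let $K_x$ be the cone $T_xM$ with the inner product $a(x,0)^{-1}$.

\begin{theorem}\label{mr}
Let $M$ be compact and $\alpha<\alpha(K_x)$ for all $x\in M$. Then $\cL:\bE_0\to\bD$ is an isomorphism for all small $T$, and the norm of its inverse stays bounded as $T\to0$.
\end{theorem}
\begin{proof}
First consider an operator $\cL^0$ on a cone, with the coefficients frozen at $(x,0)$. A linear change of variables turns it into a multiple of the heat operator on $K_x$. For compactly supported data $\Lambda$ let $u=R^0\Lambda$ be the energy solution, extended by zero to $t<0$. Since $Du\in L^2$, we may let $R\to\infty$ in Proposition \ref{inh} and get $[u]_{1+\alpha}\le C\|\Lambda\|_\bD$. Near $z$, on the scale $\delta(z)$, the function $u$ then differs from an affine function by at most $C\delta^{1+\alpha}\|\Lambda\|_\bD$. The interior $L^p$ estimate bounds $u_t$ and $D^2u$ in $\bF$. So $\|R^0\Lambda\|_\bE\le C_x\|\Lambda\|_\bD$, independently of $T$ and of the support. By uniqueness of energy solutions, $R^0\cL^0u=u$ for compactly supported $u\in\bE_0$.

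We now localize as in \cite[Theorem 5.7]{DHP} and, for conical singularities, \cite[Section 6]{RS}. In a chart at $x$ let $\cL_x$ have the coefficient $a(x,0)+\omega\,(a-a(x,0))$, and likewise for $b$. Here $0\le\omega\le1$ is a cut-off function equal to $1$ near $x$. By \eqref{prod} and \eqref{small},
\[
\|\cL_x-\cL^0\|\le C\operatorname*{osc}_{\operatorname{supp}\omega\times[0,T]}(a,b)+C_\omega T^{\alpha/2}.
\]
Choose first the support of $\omega$ and then $T$ so small that this is less than $1/(2C_x)$. A Neumann series gives a uniformly bounded solution operator $R_x$ of $\cL_x$ for compactly supported data, and $R_x\cL_xu=u$ for compactly supported $u$.

Cover $M$ by finitely many open sets $U_j$ on which $\cL=\cL_{x_j}$. Let $\phi_j$ be a subordinate partition of unity, and let $\psi_j\in C_c^\infty(U_j)$ equal $1$ near $\operatorname{supp}\phi_j$. The commutator $[\cL,\psi]u$ is given by the pair $(-aDu\cdot D\psi,\,-u\,aD\psi)$. By \eqref{small} it has norm $O(T^{\alpha/2})$ as a map $\bE_0\to\bD$. For $R=\sum\psi_jR_{x_j}\phi_j$ we have
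\[
\cL R=I+\sum_j[\cL,\psi_j]R_{x_j}\phi_j,\qquad R\cL=I-\sum_j\psi_jR_{x_j}[\cL,\phi_j].
\]
Both sums have norm at most $1/2$ for small $T$.
\end{proof}

\section{The Mean Curvature Flow in Polyhedral Domains}

\subsection{Reduction to a conormal problem}
Let $\Sigma_0$ be admissible. In a polyhedral chart around $x\in\Sigma_0$ choose a constant vector of the spine with positive $\nu$-component. Patching these, we get a smooth field $V$ that is tangent to all faces and transversal to $\Sigma_0$. Its flow preserves $P$.

Let $M$ be the intersection of $P$ with a smooth hypersurface $C^1$-close to $\Sigma_0$. In a chart where $P=K\times\R$ and the last direction is transversal, $M$ is a graph over $K$, so $M$ is locally polyhedral. The flow of $V$ identifies a neighborhood of $\Sigma_0$ in $P$ with $M\times(-s_0,s_0)$, and $\Sigma_0$ with the graph of a function $u_0$.

Write the volume element as $J(x,s)\,dx\,ds$. For $\xi\in T_x^*M$ let $\eta=ds-\xi$ and $\nu(x,s,\xi)=\eta^\sharp/|\eta|$. Let $Z(x,s,\xi)$ be the $TM$-component of $J(W-\nu)$, and let $b=J/|\eta|$. The graph of $u$ has normal $\nu(x,u,Du)$ and normal velocity $u_t/|\eta|$. Since $H=\dv(\nu-W)+\dv W$, problem \eqref{e1}, \eqref{e2} becomes
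\begin{equation}\label{ql}
b\,u_t-\dv Z+B=0,\qquad Z\text{ tangent to the facets of }M.
\end{equation}
Here $b,Z,B$ are smooth functions, evaluated at $(x,u,Du)$. The matrix $Z_\xi=J\partial_\xi^2|\eta|$ is $b$ times the inverse of the induced metric of the graph. The cones $K_x$ for $a=Z_\xi(x,u_0,Du_0)$ are therefore isometric to the tangent cones of $\Sigma_0$.

\subsection{Proof of Theorem \ref{t1}}
Near $x\in\Sigma_0$, the tangent cones of $\Sigma_0$ are images of the finitely many tangent cones of $T_x\Sigma_0$ under almost isometric linear maps. By the min-max principle such maps change $\gamma$ only slightly. Proposition \ref{hom}(i) and compactness give $\alpha(\Sigma_0)>0$.

Extend $u_0$ in charts, convolve with the Euclidean heat kernel and patch. This gives $\bar u\in\bE$ with $\bar u(0)=u_0$. The field $Z_0=Z(x,u_0,Du_0)$ is $C^\alpha$ and tangent to the facets. Mollify it, in charts, on the variable scale $\delta(x,t)/2$. The result $\tilde Z$ is parabolically $C^\alpha$ and satisfies $|D\tilde Z|\le C\delta^{\alpha-1}$, so $\tilde Z\in\bG$. It equals $Z_0$ at $t=0$ and on $\partial M$. For $u\in\bar u+\bE_0$ let $\cP(u)\in\bD$ be given by the pair
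\[
\big(bu_t+B-\dv\tilde Z,\ \tilde Z-Z\big)\in\bF\times\bG_0.
\]
Elements of $\bG$ are continuous and have integrable derivatives, so we may integrate by parts. This shows that \eqref{ql} is equivalent to $\cP(u)=0$.

Let $\cL$ have the coefficients $\bar a=Z_\xi(x,\bar u,D\bar u)$ and $\bar b=b(x,\bar u,D\bar u)$. For $u=\bar u+w$ with $\|w\|_\bE\le\rho$ and for $v\in\bE_0$, the difference $(\cP'(u)-\cL)v$ is given by
\[
\big((b-\bar b)v_t+(u_tb'+B')(v,Dv),\ \ (\bar a-Z_\xi)Dv-Z_sv\big),
\]
where primes denote derivatives in $(s,\xi)$. By \eqref{small}, $b-\bar b$ and $\bar a-Z_\xi$ are uniformly $O(T^{\alpha/2})$. Hence \eqref{prod} and \eqref{small} imply
\begin{equation}\label{contr}
\|\cP'(u)-\cL\|\le C(\rho)T^{\alpha/2}.
\end{equation}
By Theorem \ref{mr}, $\cL^{-1}\cP(\bar u)$ stays bounded as $T\to0$. Let $\rho$ be twice a bound. For small $T$ the map $w\mapsto w-\cL^{-1}\cP(\bar u+w)$ is a contraction of the ball of radius $\rho$ in $\bE_0$. Its fixed point solves \eqref{ql}, and it is smooth in the interior by Schauder theory.

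For uniqueness we may decrease $\alpha$ so that both solutions are of class $C^{1+\alpha}$. For a short time they are graphs over $M$, and by the interior $L^p$ estimate they belong to $\bar u+\bE_0$. By \eqref{contr}, with a larger $\rho$, they agree for a short time. The same argument applies at each later time at which they agree. \qed

\section{Free Boundary Graphs}

From now on $P\subset\R^{n+1}$ is a convex polyhedron and $W=0$. Locally $P=K\times\R$, and the flow is the graph of a function $u\in C^{1+\alpha}$ with
\begin{equation}\label{graph}
u_t=a^{ij}(Du)u_{ij},\qquad Du\cdot N_i=0\text{ on the $i$-th facet},\qquad a(\xi)=I-\frac{\xi\otimes\xi}{1+|\xi|^2}.
\end{equation}
If $\xi\in L$, a linear change of variables in $L$ turns $\partial_t-a^{ij}(\xi)\partial_{ij}$ into the heat operator and preserves $K$. The results of Section 3 thus hold for this operator, uniformly for bounded $\xi$.

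\subsection{Reflection in the facets}

\begin{lemma}\label{refl}
A solution of \eqref{graph} is smooth off $S$, and so are its even reflections in the facets. If $|Du|\le\Lambda$ in $Q_R(z)$ and $R^\alpha[u]_{1+\alpha,Q_R}\le1$, then
\[
|D^2u(z)|\le C[u]_{1+\alpha,Q_R}\min\{R,\dist(x,S)\}^{\alpha-1}.
\]
\end{lemma}
\begin{proof}
Near a point that lies on exactly one facet, the even reflection $\tilde u$ is of class $C^{1+\alpha}$. Let $v$ solve the linear Dirichlet problem in a small cylinder, with coefficients $a(D\tilde u)$ and boundary values $\tilde u$. The functions $\pm(\tilde u-v)+\eps|x\cdot N_i|$ solve this linear equation off the hyperplane of the facet, and they have no interior maximum on it. Hence $\tilde u=v$. A ball of radius $c\dist(x,S)$ about $x$ meets at most one facet. Apply the Schauder estimate there to $\tilde u$ minus its affine approximation.
\end{proof}

Let $A$ be the second fundamental form and $\Box=\partial_t-\Delta_{\Sigma_t}$, with the time derivative along normal trajectories. We write $\Box w\le g$ if $w$ is locally Lipschitz off $S$ and its even extension satisfies this inequality on the reflected flows, in the sense of distributions. For Lipschitz $\varphi\ge0$ with compact support off $S$ we then have
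\begin{equation}\label{test}
\frac{d}{dt}\int_{\Sigma_t}w\varphi\le\int_{\Sigma_t}(g-H^2w)\varphi-\nabla w\cdot\nabla\varphi+w\,\partial_t\varphi .
\end{equation}
The function $\psi=(1+|Du|^2)^{-1/2}$ satisfies $\Box\psi=|A|^2\psi$ and $|\nabla\psi|\le|A|$. Take $w=1-\psi$ and $\varphi=\zeta^2\chi_l^2$, with a cut-off function $\zeta(x)$, and note that $|\partial_t\varphi|\le|H||D\varphi|$. If $|Du|\le\Lambda$, we obtain in the limit
\begin{equation}\label{A2}
\int_{t_1}^{t_2}\!\!\int_{\Sigma_t}|A|^2\zeta^2\le C(\Lambda)\int_K\zeta^2+(t_2-t_1)|D\zeta|^2 .
\end{equation}
Consequently, terms of size $(1+|A|)|D\chi_l|$ disappear as $l\to\infty$. So \eqref{test} holds without the restriction that $\varphi$ vanish near $S$, provided that $w$ is bounded, $|\nabla w|\le C(1+|A|)$ and $|g|\le C(1+|A|^2)$.

\subsection{Regularity of Lipschitz graphs}

\begin{lemma}\label{liou}
Let $u$ solve \eqref{graph} on $K\times(-\infty,0]$, locally of class $C^{1+\alpha}$ and with bounded gradient. Then $u=c+\xi\cdot x$ with $\xi\in L$.
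\end{lemma}
\begin{proof}
Let $u(0,0)=0$, and let $\rho=(4\pi|t|)^{-n/2}e^{-|X|^2/4|t|}$. This function is even with respect to each facet. By \eqref{test} and \eqref{A2}, the weighted monotonicity formula \cite{H90}, \cite{EH} holds for $w=1$ and $w=1-\psi$:
\[
\frac d{dt}\int w\rho=\int(\Box w)\rho-\int w\Big(H-\frac{X\cdot\nu}{2|t|}\Big)^2\rho .
\]
So $\Theta(t)=\int\rho$ is nonincreasing. A graph $c+\xi\cdot x$ with $\xi\in L$ is isometric to $K$. Its Gaussian area is at most the Gaussian measure $\Theta_K$ of $K$, with equality for $c=0$. As $Du(0,0)\in L$, we have $\Theta(t)\to\Theta_K$ for $t\to0$.

The choice $w=1-\psi$ gives $\int_{-\infty}^{-1}\int|A|^2\rho<\infty$. Hence $|t_j|\int|A|^2\rho\to0$ along some sequence $t_j\to-\infty$. Let $u_j(x)=|t_j|^{-1/2}u(|t_j|^{1/2}x,t_j)$. The values $u_j(0)$ are bounded because $\Theta\ge\Theta_K$. Thus $D^2u_j\to0$ in $L^2_{loc}$, and a subsequence converges in $H^2_{loc}(K)$ to some $c+\xi\cdot x$. Taking traces shows that $\xi\in L$. Therefore $\Theta(-\infty)\le\Theta_K$, and $\Theta$ is constant. It follows that $u$ is self-similar, so it coincides with its blow-up $Du(0,0)\cdot x$.
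\end{proof}

\begin{proposition}\label{lip}
Let $\alpha<\alpha(K)$, and let $u\in C^{1+\alpha}(Q_1)$ solve \eqref{graph} with $|Du|\le\Lambda$. Then $[u]_{1+\alpha,Q_{1/2}}\le C(K,\Lambda,\alpha)$.
\end{proposition}
\begin{proof}
We use a blow-up argument of the kind in White \cite{Wh}. Suppose that $u_j$ is a sequence for which the bound fails. Let $\varrho_j(z)$ be the supremum of all $\rho\le1/8$ with $\rho^\alpha[u_j]_{1+\alpha,Q_\rho(z)}\le1$. Then $\inf_{Q_{1/2}}\varrho_j\to0$. The usual point selection gives $z_j\in Q_{3/4}$ and $R_j\to\infty$ such that $r_j=\varrho_j(z_j)\to0$ and $\varrho_j\ge r_j/2$ on $Q_{R_jr_j}(z_j)$.

Rescale by $1/r_j$ and pass to a subsequence. The facets whose hyperplanes stay at bounded distance from $z_j$ meet in a face at bounded distance from $z_j$. Move the origin to the nearest point of this face. On bounded sets the domains then eventually agree with a fixed tangent cone $K'$ of $K$.

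The rescaled functions, normalized to vanish at the origin, are locally bounded in $C^{1+\alpha}$. By Lemma \ref{liou}, a subsequence of the gradients converges locally uniformly to a vector $\xi$ in the spine of $K'$. By Lemma \ref{refl}, locally $|(a(Du_j)-a(\xi))D^2u_j|\le o(1)(1+d^{\alpha-1})$. Proposition \ref{inh} for the operator frozen at $\xi$ gives $[u_j]_{1+\alpha,Q_2(z_j)}\to0$. But this seminorm exceeds $2^{-\alpha}$ by the choice of $r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Consider the maximal graphical solution of class $C^{1+\alpha}$. Apply \eqref{test} with $\varphi=1$ to $(c-\psi)_+$ and to $(\pm X_{n+1}-c)_+$. It shows that $\max|Du|$, $\max u$ and $-\min u$ are nonincreasing. By Proposition \ref{lip} the $C^{1+\alpha}$ norm is uniformly bounded. At a finite final time the solution would thus have an admissible $C^{1,\alpha}$ limit, and Theorem \ref{t1} would continue it. So it exists for all time.

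By \eqref{A2} on $D$ with $\zeta=1$, there are times $t_j\to\infty$ such that $u(t_j)$ converges in $C^1$ to an affine function. Its gradient is orthogonal to all normals of $D$, so it is constant. The monotonicity of $\max u$ and $\min u$ gives uniform convergence as $t\to\infty$, and the $C^{1,\alpha}$ bound gives convergence in $C^1$.
\end{proof}

\subsection{Bounded curvature at non-obtuse corners}

\begin{proposition}\label{c11}
Let $K$ be non-obtuse and $\alpha=3/4$. Let $u$ solve \eqref{graph} in $Q_R(z)$, with $|Du|\le1$ and $R^\alpha[u]_{1+\alpha,Q_R}\le1$. If $x\notin S$, then $|D^2u(z)|\le CR^{\alpha-1}[u]_{1+\alpha,Q_R}$.
\end{proposition}
\begin{proof}
Let $R=1$ and $m=[u]_{1+\alpha,Q_1}$. We use induction on $k$, the case $k\le1$ being Lemma \ref{refl}. The induction hypothesis applies in $Q_{cr}(z)$, so we may assume that $r=r(x)$ is small. Let $z_0$ be the projection of $z$ to the spine. Then $\xi=Du(z_0)\in L$. The function $u$ solves the equation frozen at $\xi$ with a right hand side $f$. By Lemma \ref{refl},
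\[
|f|\le Cm\rho^\alpha d^{\alpha-1}\quad\text{in }Q_\rho(z_0),\quad\rho\le1/4 .
\]
For $\rho_j=2^{-j}$, $j\ge2$, let $w_j$ be the function in \eqref{cmp} for $Q_{\rho_j}(z_0)$ and $G=0$. Then
\[
\rho_j^{-1}\|w_j\|_{2,Q_{\rho_j}}+\|Dw_j\|_{2,Q_{\rho_j}}\le Cm\rho_j^{2\alpha},
\]
and $v_j=u-w_j$ solves the homogeneous frozen equation. Apply Proposition \ref{hom}(iii) to $v_2-u(z_0)-\xi\cdot(x-x_0)$ and to the differences $v_{j+1}-v_j$. Since $\sum\rho_j^{2\alpha-1}<\infty$, we find $|D^2v_j|+|\partial_tv_j|\le Cm$ in $Q_{\rho_j/2}(z_0)$. By interpolation $Dv_j$ oscillates there by at most $Cm\rho_j$. Hence $E_u(z_0,\rho)\le Cm\rho$, and Proposition \ref{inh} gives
\[
[u]_{1+\alpha,Q_{2r}(z_0)}\le Cm(r^{1-\alpha}+r^\alpha)\le Cmr^{1-\alpha}.
\]
The induction hypothesis in $Q_{cr}(z)$ now yields $|D^2u(z)|\le Cm$.
\end{proof}

\section{The Flow of Convex Hypersurfaces}

Let $P\subset\R^{n+1}$ be a cone with spine $L$, and let $\Omega=P\cap\Sp^n$. In Sections 7.1--7.3 the cone is non-obtuse and $\Sigma_0$ is a convex cap. We follow the order of argument of Andrews \cite{An} for closed hypersurfaces: pinching, a bound on the shape, the speed estimate of Tso \cite{Ts}, and compactness.

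\subsection{Preservation of convexity}
By Proposition \ref{hom}(iii), $\alpha(\Sigma)=1$ for all admissible $\Sigma$. Let $\Sigma_t$, $0\le t<T$, be the maximal solution of class $C^{1+3/4}$. By Proposition \ref{c11}, $|A|$ is bounded on compact subintervals of $(0,T)$, and $|A|\le Ct^{-1/8}$ for small $t$. The interior Schauder estimate up to $t=0$ shows that $|A|\le Cd^{-1/4}$ for small $t$, and that $A$ is continuous at $t=0$ in the interior.

Write the flow as a graph over a fixed manifold, with area density $J$. As long as $|A|$ is bounded, $J$ is Lipschitz in space, and the normal and the coordinate time derivatives differ by a bounded vector field. Then \eqref{test} is an inequality of the form \eqref{weak} for $Jw$. So Lemma \ref{rem2} and Theorem \ref{moser} apply. Testing with $w$ gives the following \emph{maximum principle}: if $w\ge0$ is bounded, $\Box w\le C(w+|\nabla w|)$, and $w=0$ at a time $t_0>0$, then $w=0$ afterwards.

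In a moving orthonormal frame, $\Box A=|A|^2A$, see \cite{H84}. The least principal curvature $\lambda_1$ is a concave, homogeneous function of $A$, so $\Box\lambda_1\ge|A|^2\lambda_1$. Choose $\eps\in(0,1/n)$ and $H_0>0$ with $\lambda_1\ge\eps H$ and $H\ge H_0$ on $\Sigma_0$. For $w=(\eps H-\lambda_1)_+$ we have
\[
\frac d{dt}\int w\le\sup|A|^2\int w .
\]
The factor $\sup|A|^2$ is integrable at $t=0$, and $\int w\to0$ as $t\to0$ by dominated convergence. Hence $w=0$, which implies $H\ge0$. The same argument for $(H_0-H)_+$ gives
\begin{equation}\label{pinch}
\lambda_1\ge\eps H\ge\eps H_0,\qquad 0\le t<T.
\end{equation}
By the maximum principle, $\eps(t)=\inf_{\Sigma_t}\lambda_1/H$ is nondecreasing.

\begin{lemma}\label{gauss}
The Gauss map is a diffeomorphism from the interior of $\Sigma_t$ onto the interior of $\Omega$.
\end{lemma}
\begin{proof}
Let $t=0$, and suppose that $\nu\cdot N_i$ has a positive maximum at $x$. Then $x$ is not on the $i$-th facet. As $P$ is non-obtuse, $e=N_i-(\nu\cdot N_i)\nu$ lies in the cone $T_x\Sigma_0$. The derivative of $\nu\cdot N_i$ along $e$ is $A(e,e)$, so $e=0$ and $\nu(x)=N_i$. By convexity $\Sigma_0$ then misses the $i$-th facet, a contradiction.

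Thus $\nu(\Sigma_0)\subset\Omega$. The Gauss map is an injective local diffeomorphism in the interior, and it maps the boundary to $\partial\Omega$. This proves the claim for $t=0$.

For all $t$, the boundary of $\Sigma_t$ is mapped into $\bigcup N_i^\perp$. The degree of $\nu$ at any point off these hyperplanes is therefore independent of $t$. By \eqref{pinch}, the degree counts preimages and $\nu$ is open in the interior. The claim follows.
\end{proof}

Let $X(z)$ be the inverse of the Gauss map. Extend $h(z)=X(z)\cdot z$ to $P$, homogeneously of degree one. Then $Dh=X$. With $\Pi_z$ the projection onto $z^\perp$, \eqref{pinch} gives
\begin{equation}\label{hp}
D^2h\ge\frac\eps n\,(\Delta h)\,\Pi_z\ge0 .
\end{equation}
So $h$ is convex and $h(z)=\max_{\Sigma_t}X\cdot z$. It decreases in time, since $h_t=-H$ on $\Omega$. The map $X$ is Lipschitz on $\Omega$ and sends each facet to itself. Hence the even reflection of $h$ across the interior of a facet is $C^{1,1}$ and also satisfies \eqref{hp}.

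\begin{lemma}\label{shape}
For each $t$ there are $q_t\in L$ and $r_t>0$ such that, on $\Sigma_t$,
\[
r_t\le(X-q_t)\cdot\nu\le|X-q_t|\le C_0r_t .
\]
Here $C_0$ depends only on $P$ and $\eps$, and $r_t$ is a fixed multiple of $\diam\Sigma_t$.
\end{lemma}
\begin{proof}
Normalize the diameter to $1$. As $\Sigma_t$ meets each facet, it lies at bounded distance from $L$. We claim that its width in every direction is bounded below.

If not, then after translations along $L$ a sequence of support functions converges to a limit $h$ for which $\partial_eh$ is constant, with $|e|=1$. Inequality \eqref{hp} holds for $h$ and its reflections in the sense of measures. It shows that $D^2h=0$ in the interior of $P$ off the line $\R e$. Since $n\ge2$, we get $h=a\cdot z$. Across the $i$-th facet the Hessian of the reflection is then a multiple of $N_i\otimes N_i$, and by \eqref{hp} it vanishes. So $a\in L$, and we may assume $a=0$. But $|X|\le\sup_\Omega h$ for each of the hypersurfaces, because they lie in $P$. Their diameters tend to zero, a contradiction.

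The convex hull of $\Sigma_t$ therefore contains a ball $B_{r_t}(a)$ with $r_t=c(P,\eps)$. Let $q_t$ be the projection of $a$ to $L$. Write $a-q_t=y-y'$, where $y$ and $y'$ are nonnegative combinations of disjoint sets of normals $N_i$. Then $0\ge(a-q_t)\cdot y\ge|y|^2$. So $y=0$, and $(a-q_t)\cdot z\ge0$ on $\Omega$. It follows that $h(z)\ge a\cdot z+r_t\ge q_t\cdot z+r_t$. The upper bound holds because $\Sigma_t$ has diameter $1$ and lies at bounded distance from $L$.
\end{proof}

\subsection{Contraction to a point}
Fix $t$ and write $q=q_t$, $r=r_t$. The function $\sigma=(X-q)\cdot\nu$ is at least $r$ up to time $t$, and $\Box\sigma=|A|^2\sigma-2H$. Using $|A|^2\ge H^2/n$, we find for $Y=H/(\sigma-r/2)$ that
\[
\Box Y\le\frac{2\nabla\sigma\cdot\nabla Y}{\sigma-r/2}+2Y^2-\frac{r^2}{4n}Y^3 .
\]
The maximum principle gives $Y\le16nr^{-2}+2\sqrt n\,r^{-1}(s-t/2)^{-1/2}$ at times $s\in(t/2,t]$. Hence
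\begin{equation}\label{tso}
|A|\le H\le C(r_t^{-1}+t^{-1/2})\quad\text{on }\Sigma_t .
\end{equation}
For $q\in L$ we have $\Box(|X-q|^2+2nt)=0$. So shrinking spheres centered on $L$ are barriers from both sides. The outer sphere from Lemma \ref{shape} gives $2n(T-t)\le C_0^2r_t^2$, and in particular $T<\infty$.

Suppose that $r_t$ is bounded below. Let $q$ be a limit point of $q_t$ as $t\to T$. Then $(X-q)\cdot\nu$ is bounded below for all $t<T$. By \eqref{tso}, for $t$ near $T$ the $\Sigma_t$ are radial graphs over $\Omega$ about $q$, with bounded $C^{1,1}$ norm and bounded speed. They have an admissible $C^{1,1}$ limit, and Theorem \ref{t1} continues the solution. This contradicts the choice of $T$.

So $\liminf r_t=0$, and the outer spheres show that $\Sigma_t$ converges to a point $p\in L$. The inner spheres remain enclosed and must vanish by time $T$. Therefore
\begin{equation}\label{typeI}
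r_t^2\le2n(T-t)\le C_0^2r_t^2,\qquad |A|\le C(T-t)^{-1/2}\quad\text{for }t\ge T/2.
\end{equation}

\subsection{Proof of Theorem \ref{t3}}
For any $\tau_j\to0$ consider the flows $\tau_j^{-1/2}(\Sigma_{T+\tau_js}-p)$, $-4\le s\le-1$. By Lemma \ref{shape} at $s=-1$ and by \eqref{typeI}, they are radial graphs over $\Omega$ with uniformly bounded $C^{1,1}$ norm and speed. A subsequence converges in $C^{1,\alpha}$ for all $\alpha<1$, and smoothly in the interior. The limit is not flat at any time, because its Gauss image is $\Omega$.

Let $\eps_j=\eps(T-4\tau_j)$ and $\eps_\infty=\lim_{t\to T}\eps(t)$. On the $j$-th flow, $w=\lambda_1-\eps_jH$ is a nonnegative supersolution. By Theorem \ref{moser}(b),
\[
\int_{-7/2}^{-3}\int w\le C\inf_{-2<s<-1}w\le C(\eps_\infty-\eps_j)\longrightarrow0 .
\]
On the limit flow, the tensor $B=A-\eps_\infty Hg\ge0$ thus has a nontrivial kernel at every interior point with $-7/2<s<-3$.

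We now use the argument of Hamilton's strong maximum principle \cite{Ha}. Choose an open set in space-time where $H>0$ and $B$ has constant rank. For a section $v$ of the kernel, differentiating $Bv=0$ gives
\[
0=(\Box B)(v,v)=-2\sum_iB(\nabla_iv,\nabla_iv).
\]
So the kernel is parallel. The sectional curvatures are positive, which excludes a proper parallel subbundle. Hence $B=0$ there, and $\eps_\infty=1/n$. This is the assertion on the ratios of the principal curvatures.

Every limit is now umbilic and not flat, so at $s=-1$ it is part of a sphere. The center $q$ lies in $L$, because the sphere meets each facet orthogonally. Let $R$ be the radius. For large $j$ the rescaled hypersurfaces lie between the spheres about $q$ of radii $R\pm o(1)$, and they shrink to the origin at $s=0$. The barriers give $R^2\le2n$ and $|q|^2\le R^2-2n$. Hence $R^2=2n$ and $q=0$. As the sequence $\tau_j$ was arbitrary, the theorem follows. \qed

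\subsection{Proof of Theorem \ref{t4}}
Use polar coordinates $(r,\phi)$ in the plane orthogonal to the edge, so that $P=\{|\phi|\le\theta/2\}$. Let $\kappa=\pi/\theta\in(1,2)$ and $\Omega_+=\Omega\cap\{\phi>0\}$. For radial graphs $e^{u(z)}z$ over $\Omega$ the flow is
\[
u_t=e^{-2u}\big(a^{ij}(\nabla u)\nabla_{ij}u-n\big),
\]
with Neumann conditions. Let $u_0\ge0$ be a nonzero smooth function with compact support in the interior of $\Omega_+$. We take it so small in $C^2$ that its graph is a convex cap. Let $u$ be the solution from Theorem \ref{t1}, for some $\alpha<\kappa-1$. The proof of Lemma \ref{refl} works up to $t=0$ for these data and gives $|\nabla^2u|\le Cr^{\alpha-1}$.

The difference $w$ of two such solutions satisfies a linear equation $w_t=\cM w$, whose lower order coefficients are $O(r^{\alpha-1})$. The component of $\nabla u$ orthogonal to the edge is $O(r^\alpha)$. For $0<\beta<2$ and smooth $\vartheta$ we therefore have
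\begin{equation}\label{bar}
\cM\big(r^\beta\vartheta(\phi)\big)=e^{-2u}r^{\beta-2}\big(\vartheta''+\beta^2\vartheta+O(r^\alpha)\big).
\end{equation}
In particular $\cM(2-r)<0$ near the edge, and $\Psi=e^{\lambda t}(2-r)$ is a strict supersolution for large $\lambda$.

This gives a comparison principle. Let $w$ be a subsolution with Neumann conditions. Then $w/\Psi$ has no positive maximum off the edge at a time $t>0$, the facets included. It has none on the edge either, since $\partial_rw=0>\partial_r\Psi$ there. Hence $w\le C\sup w(0)_+$. Comparing $u$ first with $u_0\pm Ct$ and then with its time translates, we see that $u_t$ is bounded. So $H$ is bounded.

Now let $w(\phi)=u(\phi)-u(-\phi)$ on $\Omega_+$. It vanishes for $\phi=0$ and on the edge, so $w\ge0$ by comparison. Fix $t_1>0$ and $\beta\in(\kappa,2)$. Let $\vartheta=\sin\kappa\phi+\eta\sin^2\kappa\phi$. For small $\eta>0$ we have $\vartheta''+\beta^2\vartheta>0$ on $[0,\theta/2]$, and $\vartheta'(\theta/2)=0$. By \eqref{bar},
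\[
\underline w=r^\beta\vartheta-(t_1-t)(2-r)
\]
satisfies $\underline w_t-\cM\underline w\le2-cr^{\beta-2}<0$ for $t_1/2\le t\le t_1$ and $r\le r_0$, if $r_0$ is small. It is nonpositive on the edge and for $\phi=0$. After decreasing $r_0$ it is nonpositive for $t=t_1/2$, too. On $\{r=r_0\}$ the strong maximum principle and Hopf's lemma give $w\ge c'\underline w$ for some $c'>0$. By comparison,
\[
w(t_1)\ge c'r^\beta\vartheta\quad\text{for }r\le r_0.
\]
Both $w$ and $\nabla w$ vanish on the edge. So $u(t_1)\notin C^{1,\alpha'}$ whenever $1+\alpha'>\beta$, and $\beta$ may be taken arbitrarily close to $\kappa$. In particular $|A|$ is unbounded on $\Sigma_{t_1}$. Since $H$ is bounded, $\lambda_1$ is unbounded below. \qed

\end{document}
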